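\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Coalition-proofness of the VCG mechanism\\ beyond polymatroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vickrey-Clarke-Groves (VCG) mechanism is coalition-proof in reverse auctions with separable convex bids and polymatroid-type constraints. Line limits and other side constraints destroy this structure, and the known guarantee then deteriorates linearly with the number of bidders. We study the largest factor $\alpha$ by which the VCG utilities of a group can exceed what the core allows it. For a polymatroid market, or any substitutes market, with $k$ additional linear constraints, we prove that $\alpha=\mathcal O(k\log^2k)$, whatever the numbers of bidders and goods. The worst case is $1$ for $k=0$, it is $2$ for $k=1$, and it is at least $k+5/4$ for $k\ge2$. For separable bids and a given system of linear constraints, we determine the worst case exactly from the circuits of the system. Under DC power flow with $k$ limited lines it is at most $k+1$, this bound is tight, and the worst case equals $1$ if and only if no limited line lies on a loop. For arbitrary convex bids and constraints over $t$ goods, the worst case is exactly $t$.
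\end{abstract}

\section{Introduction}

Electricity markets procure divisible goods from competing generators, subject to the physical limits of the grid. An efficient dispatch requires the generators to report their true costs. The VCG mechanism makes this a dominant strategy for each of them, but a group of generators, or one generator using several identities, may still profit from misreporting. Such manipulations are ruled out if the optimal cost is a supermodular function of the set of bidders, and in that case the VCG outcome lies in the core. Karaca's thesis \cite[Theorem 5]{Kar20} proves supermodularity for separable convex bids and polymatroid-type constraints. A single congested line or emission cap can break it.

The goal of this paper is to determine how much is lost when this happens. We measure the loss by a factor $\alpha\ge1$, which equals $1$ in the supermodular case. We show that in convex markets $\alpha$ is controlled by the constraints and not by the number of bidders.

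\subsection{Related works}

\subsubsection*{Existing works on VCG outcomes in the core}
Ausubel and Milgrom \cite{AM02} showed that the VCG outcome of a package auction lies in the core when goods are substitutes, and Milgrom and Strulovici \cite{MS09} covered divisible goods. The polymatroid condition for electricity markets is due to Karaca, Sessa, Walton, and Kamgarpour \cite{KSWK19}. Cs\'aji and Csercsik \cite{CC26} reach the same conclusion for single-commodity flow networks, and Rostek and Yoder \cite{RY25} study core selection in exchanges. These works concern the exact core.

The closest work to ours is that of Karaca and Kamgarpour \cite{KK18}. They introduced the supermodularity ratio, which is $1/\alpha$, and showed that it bounds the profit from collusion and shill bidding. They also proved that $\alpha\le k_{\rm feas}$, the largest number of bidders that can be removed without making the market infeasible. This bound needs no convexity, but it grows linearly with the number of bidders. We are not aware of an earlier bound for congested markets that avoids this growth.

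\subsubsection*{Other related works from optimization and combinatorics}
The lattice argument in Appendix~\ref{app:red} follows \cite{AM02,MS09}. We also use conformal decompositions into circuits \cite{Roc69}, the theorems of Radon and Tverberg \cite{Mat02}, and the sunflower argument of Erd\H{o}s and Rado \cite{ER60}. The device of fixing coordinates until a family is well spread is taken from \cite{GLM16,ALWZ21}. Several of our examples adapt the familiar auction with local and global bidders.

\subsection{Summary of goals and contributions}

Our contributions are the following.
\begin{enumerate}
\item We extend \cite[Theorem 5]{Kar20} to markets with $k$ arbitrary linear side constraints. We find the worst-case factor exactly for $k\le1$, and within a factor $\mathcal O(\log^2k)$ for all $k$. The natural conjecture that it equals $k+1$ is false for every $k\ge2$.
\item For separable bids, we find the exact worst-case factor of every system of linear constraints. This gives the sharp bound $k+1$ for network flows with side constraints and for DC power flow. It also characterizes the grids on which the VCG outcome is always in the core.
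\item For general convex bids and constraints, we show that the worst-case factor is the number of goods. We also disprove the extension of the polymatroid condition to supermodular convex bids that is suggested in the outlook of \cite{Kar20}.
\end{enumerate}

\subsubsection*{Organization}
Section~\ref{sec:model} sets up the market model, and Section~\ref{sec:main} states the results. Section~\ref{sec:cases} works out the markets behind the lower bounds, and Section~\ref{sec:end} lists what remains open. The remaining proofs are in the appendix.

\section{Mechanism framework}\label{sec:model}

An operator buys $t$ types of supply from a finite set $L$ of bidders. Bidder $l$ submits a continuous convex bid $b_l$ on a compact convex set $X_l\subseteq\R^t_+$, with $0\in X_l$ and $b_l(0)=0$. A bid is \emph{separable} if $X_l$ is a box and $b_l$ is a sum of functions of single coordinates. The constraints and the second stage cost are collected in a closed proper convex function $D$ of the total supply, which equals $+\infty$ where the constraints fail. For $S\subseteq L$, the market objective is
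\begin{equation}\label{eq:J}
J(S)=\min\Big\{\sum_{l\in S}b_l(x_l)+D(q)\ \Big|\ x_l\in X_l,\ q=\sum_{l\in S}x_l\Big\}.
\end{equation}
This is the convex case of the model in \cite{Kar20}. The function $J$ is nonincreasing.

The VCG mechanism pays bidder $l$ its bid plus the revealed utility $u_l=J(L\setminus l)-J(L)$, which we assume to be finite whenever payments are discussed. Nonnegative revealed utilities $\bar u_l$ are in the core if and only if $\sum_{l\in K}\bar u_l\le J(L\setminus K)-J(L)$ for all $K\subseteq L$.

\begin{definition}
The \emph{complementarity factor} of a market and a bid profile is the smallest $\alpha\ge1$ such that
\begin{equation}\label{eq:alpha}
\sum_{l\in K}\big[J(S\setminus l)-J(S)\big]\le\alpha\big[J(S\setminus K)-J(S)\big]
\end{equation}
for all $K\subseteq S\subseteq L$ with $J(S\setminus K)<\infty$.
\end{definition}

We have $\alpha=1$ exactly when $J$ is supermodular on the feasible coalitions. A bound on $\alpha$ has two uses. First, the utilities $u_l/\alpha$ are in the core, so a core outcome is obtained without examining any coalition. Second, suppose that $K$ is either a group of bidders who lose when truthful, or the set of shills of one bidder. By \cite[Theorem 1]{KK18}, their total gain over truthful bidding is at most $(\alpha-1)[J(L\setminus K)-J(L)]$, where $\alpha$ and $J$ refer to the manipulated bids. Our bounds apply as long as the market rules keep these bids in the class under consideration.

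\section{Ensuring approximately coalition-proof VCG outcomes}\label{sec:main}

\subsection{Markets with polymatroid and side constraints}

We begin with a class that contains the markets of \cite[Theorem 5]{Kar20}. Below, $\wedge$ and $\vee$ denote the componentwise minimum and maximum.

\begin{definition}
Let $D_0$ be closed, proper, and convex. For prices $p\in\R^t$, put
\[
\pi(p)=\inf_q\{D_0(q)+p^\top q\},\qquad b_l^*(p)=\max_{x\in X_l}\{p^\top x-b_l(x)\}.
\]
We have a \emph{substitutes market} if $\pi(p)+\pi(p')\le\pi(p\wedge p')+\pi(p\vee p')$ for all $p,p'$, and every $b_l^*$ satisfies the reverse inequality. It has \emph{$k$ side constraints} if $D$ is obtained from $D_0$ by also requiring $\Gamma q\in Q$, where $\Gamma\in\R^{k\times t}$ and $Q\subseteq\R^k$ is closed and convex.
\end{definition}

Separable bids satisfy the condition on $b_l^*$ with equality. The polymatroid-type constraints of \cite{Kar20} are
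\begin{equation}\label{eq:poly}
q\ge0,\qquad \sum_{\tau\in R}q_\tau\ge M(R)\quad\text{for all }R\subseteq\{1,\dots,t\},
\end{equation}
where $M$ is supermodular and nondecreasing with $M(\emptyset)=0$. For these constraints the greedy algorithm \cite[Chapter 44]{Sch03} gives $\pi(p)=\int_0^\infty M(\{\tau\mid p_\tau>s\})\,ds$ if $p\ge0$, and $\pi(p)=-\infty$ otherwise. Hence $\pi$ satisfies the required inequality.

Let $\alpha_k$ be the supremum of $\alpha$ over all substitutes markets with $k$ side constraints, with any number of bidders and types. Our main result is the following.

\begin{theorem}\label{thm:side}
We have $\alpha_0=1$ and $\alpha_1=2$. There is an absolute constant $C$ such that
\[
k+\tfrac54\le\alpha_k\le Ck\log^2k\qquad\text{for all }k\ge2.
\]
Moreover, every substitutes market with $k$ side constraints has $\alpha\le(k+1)(1+\ln|L|)$. The lower bounds already hold for linear bids and the constraints \eqref{eq:poly}.
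\end{theorem}

The upper bounds are proved in Appendix~\ref{app:side} and the lower bounds in Section~\ref{sec:caps}. The case $k=0$ is known, and it contains \cite[Theorem 5]{Kar20}.

The idea is as follows. Dualizing the side constraints gives a supermodular market for each multiplier, but the VCG utility of each bidder is certified by a different multiplier. Tverberg's theorem brings bidders with similar utilities to a common multiplier at the cost of a factor $k+1$. Most of the work goes into not paying this cost once for every order of magnitude of the utilities.

\subsection{Markets with separable bids and linear constraints}

Next, we drop the substitutes assumption. Let $\W\subseteq\R^t\times\R^n$ be a subspace, and let
\begin{equation}\label{eq:lin}
D(q)=\min_y\Big\{\sum_{i=1}^n d_i(y_i)\ \Big|\ (q,y)\in\beta+\W\Big\},
\end{equation}
where $\beta$ is an offset and each $d_i$ is continuous and convex on a compact interval. The variables $y$ may be line flows, second stage purchases, or slacks of inequality constraints.

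A \emph{circuit} of a subspace is a nonzero vector in it whose support is minimal under inclusion. Let $\kappa(\W)$ be the largest number of negative entries of $g$ over all circuits $(g,h)$ of $\W$, or $1$ if that is larger.

\begin{theorem}\label{thm:circ}
Fix $\W$, and consider the markets \eqref{eq:lin} with separable bids.
\begin{itemize}
\item[(i)] The largest value of $\alpha$ over all offsets, functions $d_i$, and bids is $\kappa(\W)$.
\item[(ii)] If $\W$ has codimension at most $k$ in a subspace $\W_0$, then $\kappa(\W)\le(k+1)\kappa(\W_0)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:circ}. Suppose that $\W_0$ expresses flow conservation in a network in which each type is injected at some node. Represent the injections by arcs leaving an extra root node. The circuits are then cycles, and a cycle through the root raises one injection and lowers one. Thus $\kappa(\W_0)=1$. Imposing bounds on $k$ further linear forms gives a subspace of codimension $k$ in $\W_0\times\R^k$. Hence $\alpha\le k+1$ for network flows with $k$ such side constraints.

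DC power flow is the main application. Consider a connected grid without parallel lines, with positive susceptances and one type for each node. Let $F$ be the set of lines that have a limit. The flows on $F$ are a linear function $H_F$ of the balanced net injections, so the market has the form \eqref{eq:lin} with $\W_F=\{(g,H_Fg)\mid\one^\top g=0\}$.

\begin{corollary}\label{cor:dc}
Let the bids be separable, and let $\zeta(F)$ be the number of components of the grid after the lines in $F$ are deleted.
\begin{itemize}
\item[(i)] The supremum of $\alpha$ over all loads, positive line limits, and bids is $\kappa(\W_F)$, and
\[
\kappa(\W_F)\le|F|-\zeta(F)+2\le|F|+1.
\]
\item[(ii)] This supremum equals $1$ if and only if no line in $F$ lies on a loop.
\item[(iii)] Let $F'\subseteq F$ consist of the lines that are at their limit in at least one of the $|L|+1$ dispatches computed by the VCG mechanism. Then the utilities $u_l/(|F'|-\zeta(F')+2)$ are in the core.
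\end{itemize}
\end{corollary}

The proof is in Appendix~\ref{app:dc}, and Example~\ref{ex:fan} shows that the bound $|F|+1$ is tight. Part (iii) gives the operator a certificate at no extra computational cost.

\subsection{Markets with general convex bids}

Bids that couple several types, for instance through ramping costs, need be neither separable nor substitutes. The dimension of the market still bounds the factor.

\begin{theorem}\label{thm:dim}
Suppose that $D(q)$ depends on $q$ only through $Hq$, where $H\in\R^{m\times t}$ and $Hx\ne0$ for every nonzero $x\ge0$. Then $\alpha\le m$. In particular, every market \eqref{eq:J} has $\alpha\le t$. In an exchange, where $X_l\subseteq\R^t$, these bounds become $m+1$ and $t+1$. The bounds $t$ and $t+1$ are attained.
\end{theorem}

The upper bounds are proved in Appendix~\ref{app:dim}, and Example~\ref{ex:bundle} attains them. Convexity cannot be dropped, even for $t=1$. Let $n$ units be required, let $n$ bidders offer one unit each for free, and let one more bidder offer any amount up to $n$ for a start-up cost of $1$. Then $\alpha\ge n$.

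\section{Case studies}\label{sec:cases}

\subsection{Polymatroid markets with emission caps}\label{sec:caps}

Call a market with a distinguished set $K\subseteq L$ \emph{standard} if it has the following properties. Its constraints are \eqref{eq:poly} and side constraints. Each type has one bidder, who offers up to one unit at a nonnegative price. The bidders in $K$ have price $0$. Both $K$ and $L\setminus K$ are feasible on their own, and $J(L\setminus K)>0$. In such a market $J(L)=0$, so the \emph{ratio} $\sum_{l\in K}u_l/J(L\setminus K)$ is a lower bound on $\alpha$.

One more side constraint can raise the ratio by $1$. Add two types $r$ and $s$ with price $0$, the requirement $q_r+q_s\ge1$, and the cap $\sum_{l\in K}q_l+|K|q_s\le|K|$. Put $r$ into $K$. The new market is standard, and the old utilities and $J(L\setminus K)$ are unchanged. Removing $r$ forces $q_s=1$, which shuts out the rest of $K$, so $u_r=J(L\setminus K)$.

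Starting from two bidders with prices $0$ and $1$ who compete for one unit, we obtain $\alpha_k\ge k+1$. Starting from the next example instead gives $\alpha_k\ge k+5/4$ for $k\ge2$.

\begin{example}[Spanning Tree Market]
The types are the six edges of the complete graph on $\{1,2,3,4\}$, together with $r_1,s_1,r_2,s_2$. We require $q_{r_i}+q_{s_i}\ge1$ for $i=1,2$. We also require the supply on the edges to dominate a convex combination of spanning trees. This is \eqref{eq:poly} with $M(R)$ equal to $3$ minus the rank of the edges outside $R$ \cite[Chapter 50]{Sch03}. Fix $0<\epsilon<1$. There are two caps, each with upper limit $2+3\epsilon$, and the data are as follows.
\[
\begin{array}{l|ccccc|ccccc}
\text{Type}&12&34&23&r_1&r_2&14&13&24&s_1&s_2\\\hline
\text{Price}&0&0&0&0&0&2&1&1&0&0\\
\text{Cap 1}&\epsilon&1+\epsilon&1+\epsilon&0&0&0&1&0&1+3\epsilon&0\\
\text{Cap 2}&1+\epsilon&\epsilon&1+\epsilon&0&0&0&0&1&0&1+3\epsilon
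\end{array}
\]
Let $K$ consist of the first five types. They are feasible at cost $0$, and the other five are feasible at cost $4$. The utilities are bounded as follows.
\begin{itemize}
\item Without $23$, every spanning tree costs at least $1$, so $u_{23}\ge1$.
\item Without $12$, give each edge its price plus its coefficient in cap 1. The edges $24,23,34,13,14$ get weights $1,1+\epsilon,1+\epsilon,2,2$, so a minimum spanning tree has weight $4+\epsilon$. Subtracting the limit of the cap gives $u_{12}\ge2-2\epsilon$. Cap 2 gives the same bound for $u_{34}$.
\item Without $r_1$, we have $q_{s_1}=1$, so cap 1 leaves a budget of $1$ for the edges. The tree $\{14,13,24\}$ uses exactly this budget, and every other tree exceeds it. Hence $u_{r_1}=4$. Likewise, $u_{r_2}=4$.
\end{itemize}
The ratio is at least $(13-4\epsilon)/4$, which tends to $2+5/4$ as $\epsilon\to0$.
\end{example}

\subsection{A DC power flow model}

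\begin{example}[Fan Network]\label{ex:fan}
A hub $0$ is joined to the nodes $1,\dots,k+1$, which form a path. Let $F$ consist of the $k$ lines of the path, and let all susceptances be $1$. Zero flow on $F$ forces equal phase angles along the path, and hence $g$ is a multiple of $(k+1,-1,\dots,-1)$. This is a circuit, so $\kappa(\W_F)=k+1$. In market terms, each node of the path has a unit load and a free local generator of unit capacity, and the limits on $F$ are small. Losing any one local generator then forces the hub to serve almost the entire load.
\end{example}

\subsection{Markets with nonseparable bids}

In both examples below, one unit of each of the $t$ types is required.

\begin{example}[Bundle Market]\label{ex:bundle}
For each type, a local bidder offers up to one unit for free. A global bidder offers $s\one$ at cost $s$, for $s\in[0,1]$. Removing one local bidder raises the cost from $0$ to $1$, and so does removing all of them. Thus $\alpha=t$. For an exchange, let the operator require $q=0$ instead, and replace the global bidder by a buyer who bids $-s$ for $-s\one$. Then $J(L)=-1$, and every proper subset of the $t+1$ bidders has cost $0$. Thus $\alpha=t+1$.
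\end{example}

It is suggested in \cite{Kar20} that the polymatroid condition might extend to bids that are supermodular and convex in each coordinate. This fails for every $t\ge3$, even for jointly convex bids.

\begin{example}[Supermodular Bids]
For each $\tau<t$, a local bidder offers up to one unit of type $\tau$ for free. Another bidder offers up to one unit of type $t$ at price $1$. A last bidder submits
\[
b(x)=2\sum_{\tau<t}\max\{x_\tau+x_t-1,0\},\qquad x\in[0,1]^t,
\]
which is convex, nondecreasing, and supermodular. Then $J(L)=0$, with the last bidder supplying type $t$. Without local bidder $\tau$, the last bidder must supply $x_\tau=1$, and the cost is at least $2x_t+(1-x_t)\ge1$. Without all local bidders, the cost is $1$. Hence $\alpha\ge t-1$.
\end{example}

\section{Conclusions and outlook}\label{sec:end}

In convex markets, the VCG outcome is within a bounded factor of the core, however many bidders take part. We found this factor exactly for a given number of goods and for a given system of linear constraints. For polymatroid markets with $k$ side constraints, we showed that it is nearly linear in $k$.

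\subsubsection*{Further research directions}
We have not determined $\alpha_k$ for $k\ge2$. In particular, we do not know whether $\alpha_k=\mathcal O(k)$. The constant $C$ from our proof is large, so the bound $(k+1)(1+\ln|L|)$ is the more useful one for markets of realistic size.

\appendix

\section{Proof of the upper bounds in Theorem~\ref{thm:side}}\label{app:side}

\subsection{Reduction to a family of concave functions}\label{app:red}

Fix $K\subseteq S$ with $J(S\setminus K)<\infty$. Since the bid domains are compact, we may assume that $Q$ is compact. For $A\subseteq K$ and $\lambda\in\R^k$, define
\[
\Psi_A(\lambda)=\min_x\Big\{\sum_{l\in S\setminus A}b_l(x_l)+D_0(q)+\lambda^\top\Gamma q\Big\}-\max_{v\in Q}\lambda^\top v,
\]
where $q=\sum_{l\in S\setminus A}x_l$. This function is finite and concave in $\lambda$, and nondecreasing in $A$. By compactness of the bid domains, Fenchel duality \cite[Theorem 31.1]{Roc70} holds without a gap. It gives $J(S\setminus A)=\sup_\lambda\Psi_A(\lambda)$, and also
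\[
\Psi_A(\lambda)=\sup_p\Big\{\pi(p)-\sum_{l\in S\setminus A}b_l^*(p-\Gamma^\top\lambda)\Big\}-\max_{v\in Q}\lambda^\top v.
\]
Replace two pairs $(A,p)$ and $(A',p')$ by $(A\cap A',p\wedge p')$ and $(A\cup A',p\vee p')$. The sum of the two expressions in braces does not decrease. For $\pi$, and for the bidders outside $A\cup A'$, this is the substitutes assumption. For a bidder in exactly one of $A$ and $A'$, it holds because $b_l^*$ is nondecreasing. Hence $\Psi_A(\lambda)$ is supermodular in $A$. For $k=0$, this proves $\alpha_0=1$.

Now let $k\ge1$, and let $\Lambda$ be a closed ball around the origin. On $\Lambda$, put
\[
\Phi_A=\Psi_A-\max_\Lambda\Psi_\emptyset,\qquad f(A)=\max_\Lambda\Phi_A,
\]
and let $\lambda_A$ be a maximizer of $\Phi_A$. As the radius grows, $f(A)$ tends to $J(S\setminus A)-J(S)$. It therefore suffices to bound $\sum_{l\in K}f(l)/f(K)$ independently of $\Lambda$. There is nothing to prove if $f(K)=0$, so we scale to $f(K)=1$. Then $\Phi_\emptyset\le0$ and $\Phi_A\le1$.

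Write $\hat\lambda=(1,\lambda)$. Extend $\Phi_A$ to the cone of points $\xi=\mu\hat\lambda$, with $\mu>0$ and $\lambda\in\Lambda$, by $\Phi_A(\xi)=\mu\Phi_A(\lambda)$. We call $\mu$ the \emph{mass} of $\xi$. Thus $\Phi_A(\xi)\le\mu f(A)$.

\begin{lemma}\label{lem:rules}
The following hold.
\begin{itemize}
\item[(a)] $\Phi_{A\cup A'}(\xi+\xi')\ge\Phi_A(\xi)+\Phi_{A'}(\xi')$.
\item[(b)] Let the sets $A_i\subseteq U$ have weights $w_i\ge0$ with total $w\ge1$. If $\sum_{i:\,l\in A_i}w_i\le1$ for every $l$, then
\[
\Phi_U(\xi)\ge\sum_iw_i\Phi_{A_i}(\xi)-(w-1)\Phi_\emptyset(\xi)\ge\sum_iw_i\Phi_{A_i}(\xi).
\]
\item[(c)] If $N$ disjoint sets have $f\ge v>0$, then $\lceil N/(k+1)\rceil v\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from monotonicity and concavity.

For (b), let $\delta(A)=\Phi_A(\xi)-\Phi_\emptyset(\xi)$. Order $U$, and let $m_l\ge0$ be the increase in $\delta$ when $l$ joins its predecessors. Supermodularity gives $\delta(A)\le\sum_{l\in A}m_l$ for $A\subseteq U$. Hence $\sum_iw_i\delta(A_i)\le\sum_{l\in U}m_l=\delta(U)$.

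For (c), Tverberg's theorem states that $N$ points in $\R^k$ can be split into $\lceil N/(k+1)\rceil$ groups whose convex hulls have a common point $\lambda$. Apply it to the $N$ maximizers. If $U$ is the union of the sets in one group, then $\Phi_U\ge v$ at each maximizer of the group, and hence at $\lambda$. Now apply (b) to these unions with unit weights.
\end{proof}

By (c), the $i$th largest of the numbers $f(l)$ is at most $(k+1)/i$. Summing over $i$ gives $\alpha\le(k+1)(1+\ln|L|)$.

\subsection{One side constraint}

Let $k=1$ and $K=\{1,\dots,n\}$, where we may assume $n\ge2$. Choose the labels so that $\lambda_1$ and $\lambda_2$ are the smallest and largest of the points $\lambda_l$, and so that the distances $r_l$ of $\lambda_l$ from their midpoint $m$ are nonincreasing. Put
\[
R_j=\Phi_{\{1,\dots,j\}}(m-r_j)+\Phi_{\{1,\dots,j\}}(m+r_j).
\]
Then $R_2\ge f(1)+f(2)$. For $j\ge3$, replacing $r_{j-1}$ by $r_j$ in $R_{j-1}$ does not decrease it, by concavity. One of the two points is now $\lambda_j$. Adding bidder $j$ gains at least $\Phi_j(\lambda_j)-\Phi_\emptyset(\lambda_j)\ge f(j)$ at that point, and loses nothing at the other. Hence $\sum_lf(l)\le R_n\le2$, which proves $\alpha_1\le2$.

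\subsection{Many side constraints}

Let $k\ge2$.

\paragraph{Step 1: Grouping the bidders.}
Put $\sigma=1/(2k)$ and $\psi(v)=v(1+v^\sigma)$. Choose a partition of $K$ that maximizes the sum of $\psi(f(A))$ over its parts $A$, and call these parts \emph{blocks}. A block has \emph{level} $j\ge1$ if $2^{-j}<f(A)\le2^{1-j}$. Let $N_j$ be the number of blocks of level $j$, and let $V_j=2^{-j}N_j$. Comparison with the partition into singletons, and Lemma~\ref{lem:rules}(c), give
\begin{equation}\label{eq:levels}
\sum_{l\in K}f(l)\le4\sum_{j\ge1}V_j,\qquad V_j\le k+1.
\end{equation}

Put $\epsilon_j=\sigma2^{-j\sigma}/8\le1/16$. We claim that any two or more blocks $A_i$ of level $j$ satisfy
\begin{equation}\label{eq:nomerge}
f\Big(\bigcup_iA_i\Big)<(1-\epsilon_j)\sum_if(A_i).
\end{equation}
Suppose not. Let $s$ be the sum and $w\le1$ the maximum of the $f(A_i)$, so that $s\ge1.5w$. The union then has value at least $(1-\epsilon_j)s\ge1.4w$. Since $1.4^\sigma\ge1+\sigma/3$, its contribution to the objective is at least
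\[
(1-\epsilon_j)s\big(1+w^\sigma+\sigma w^\sigma/3\big)>s(1+w^\sigma)\ge\sum_i\psi(f(A_i)).
\]
The strict inequality uses $2\epsilon_j\le\sigma w^\sigma/4<(1-\epsilon_j)\sigma w^\sigma/3$. This contradicts the choice of the partition.

\paragraph{Step 2: Locating the maximizers.}
The sets
\[
\Omega_j=\{\lambda\in\Lambda\mid\Phi_\emptyset(\lambda)\ge-2(k+2)2^{-j}\}
\]
are compact and convex, have nonempty interior, and decrease with $j$. Take a simplex of maximum volume in $\Omega_j$, and choose affine coordinates in which its vertices are $0,e_1,\dots,e_k$. Replacing a vertex cannot increase the volume, so $[0,1/k]^k\subseteq\Omega_j\subseteq[-1,1]^k$. Let $z_j$ be the center of the smaller cube, and let $\|\cdot\|_j$ be $2k$ times the maximum norm in these coordinates. Then
\[
\{\lambda\mid\|\lambda-z_j\|_j\le1\}\subseteq\Omega_j\subseteq B_j:=\{\lambda\mid\|\lambda-z_j\|_j\le3k\}.
\]
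We regard the difference of two points of equal mass as a vector in $\R^k$.

\begin{lemma}\label{lem:geom}
The following hold.
\begin{itemize}
\item[(a)] For $i\le j$, at most $2k(k+1)$ blocks $A$ of level $j$ have $\lambda_A\notin B_i$.
\item[(b)] If $\xi$ and $\xi'$ have equal mass and $\|\xi-\xi'\|_j\le\eta$, where $\eta>0$, then for every $A$,
\[
\Phi_A(\xi+\eta\hat z_j)\ge\Phi_A(\xi')-2(k+2)2^{-j}\eta.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) The complement of $B_i$ is a union of $2k$ open halfspaces, each disjoint from $\Omega_j$. Suppose that one of them contains the maximizers of $k+2$ blocks of level $j$. By Radon's theorem, these split into two groups whose convex hulls have a common point $\lambda$, and $\lambda\in\Lambda\setminus\Omega_j$. The unions $U$ and $U'$ of the two groups satisfy $\Phi_U(\lambda),\Phi_{U'}(\lambda)\ge0$. Lemma~\ref{lem:rules}(b) gives $f(U\cup U')\ge-\Phi_\emptyset(\lambda)>(k+2)2^{1-j}$, which contradicts \eqref{eq:nomerge}.

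(b) We have $\xi+\eta\hat z_j=\xi'+\eta\hat\lambda$ with $\lambda=z_j+(\xi-\xi')/\eta\in\Omega_j$. Apply Lemma~\ref{lem:rules}(a) with $A'=\emptyset$.
\end{proof}

\paragraph{Step 3: The high levels.}
Take $\eta=\epsilon_j/(2k+5)$, and suppose that two blocks $A,A'$ of level $j$ have $\|\lambda_A-\lambda_{A'}\|_j\le\eta$. Applying Lemmas~\ref{lem:geom}(b) and \ref{lem:rules}(b) at the point $\hat\lambda_A+\eta\hat z_j$ gives
\[
f(A\cup A')\ge\frac{1-2(k+2)\eta}{1+\eta}\big(f(A)+f(A')\big)\ge(1-\epsilon_j)\big(f(A)+f(A')\big).
\]
This contradicts \eqref{eq:nomerge}. Now $B_j$ splits into $\lceil6k/\eta\rceil^k\le(673k^3)^k2^{j/2}$ cubes of diameter at most $\eta$. Together with Lemma~\ref{lem:geom}(a), this gives $V_j\le2(673k^3)^k2^{-j/2}$. Hence
\begin{equation}\label{eq:tail}
\sum_{j\ge T_1}V_j<7,\qquad\text{where }T_1=\lceil2k\log_2(673k^3)\rceil.
\end{equation}

\paragraph{Step 4: The intermediate levels.}
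Bounding each remaining level by $k+1$ would give only $\mathcal O(k^2\log k)$. The next lemma handles $T$ levels at once.

\begin{lemma}\label{lem:block}
If $T$ is an integer with $2^T\ge(k+1)^2$, then $\sum_{T\le j<2T}V_j=\mathcal O(k\log(kT)+T)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Throughout the proof, $T\le j<2T$. Put
\[
\eta=\frac1{4(k+2)},\quad \nu=(9k^3T)^k,\quad r=\Big\lceil\frac{4\log_2\nu+2}{T}\Big\rceil,\quad n_j=16\cdot2^j,\quad s_j=2^{j-T}.
\]
With this $\eta$, the loss in Lemma~\ref{lem:geom}(b) is $2^{-j}/2$.

\emph{Colors and cells.} At each level $j$, discard the blocks whose maximizers are not in $B_j\cap B_T$. There are at most $4k(k+1)\le4\cdot2^j$ of them. From the other blocks, form as many disjoint groups of exactly $n_j$ blocks as possible, and call these groups \emph{colors}. Let $\I$ be the set of all colors. By \eqref{eq:levels}, each level has at most $(k+1)/16$ colors. Moreover,
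\begin{equation}\label{eq:colors}
\sum_jV_j\le16|\I|+20T.
\end{equation}
We may assume that $\I\ne\emptyset$. A \emph{selection} $\omega$ picks one block $\omega_i$ from each color $i$. For a nonempty set $I$ of colors, put
\[
U_I(\omega)=\bigcup_{i\in I}\omega_i,\qquad\xi_I(\omega)=\sum_{i\in I}\hat\lambda_{\omega_i}.
\]
Lemma~\ref{lem:rules}(a) gives $\Phi_{U_I(\omega)}(\xi_I(\omega))\ge\sum_{i\in I}f(\omega_i)$.

Since $|\I|\le T(k+1)/16$, the possible values of $\xi_\I$ can be partitioned into at most $(6k|\I|/\eta)^k\le\nu$ \emph{cells} of $\|\cdot\|_T$-diameter at most $\eta$. In the same way, if $I$ consists of colors of level $j$, then the values of $\xi_I$ can be partitioned into at most $\nu$ cells of $\|\cdot\|_j$-diameter at most $\eta$.

\emph{A well-spread family.} Let $\T_0$ be the set of selections for which $\xi_\I$ lies in the most popular cell. For $Y\subseteq\I$ and a selection $a$ on $Y$, let $\rho(Y,a)$ be the fraction of the selections on $\I\setminus Y$ that complete $a$ to a member of $\T_0$. Choose $(Y,a)$ to maximize $2^{-|Y|}\rho(Y,a)$. Comparison with $Y=\emptyset$ gives $\rho(Y,a)\ge2^{|Y|}/\nu$, so $|Y|\le\log_2\nu$.

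Let $\I'=\I\setminus Y$, which we may assume to be nonempty, and let $\T$ be the set of these completions. Then $\T$ has density at least $1/\nu$ among the selections on $\I'$. The points $\xi_{\I'}(\omega)$ with $\omega\in\T$ are within $\|\cdot\|_T$-distance $\eta$ of each other. From now on, $\omega$ is uniformly distributed on $\T$. By the maximality of $(Y,a)$, every block $A$ in a color $i\in\I'$ of level $j$ satisfies
\begin{equation}\label{eq:spread}
\Pr(\omega_i=A)\le2/n_j.
\end{equation}

\emph{Sunflowers.} Let $I_j$ be the set of colors of level $j$ in $\I'$, and ignore the levels with $I_j=\emptyset$. A \emph{$j$-sunflower} is a set of $s_j$ members of $\T$, together with a set $P\subseteq I_j$ of size greater than $|I_j|-r$, such that
\begin{itemize}
\item the members agree outside $P$, and they are pairwise different on each color in $P$;
\item their points $\xi_{I_j}$ lie in a single cell.
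\end{itemize}
If $|I_j|\ge r$, fix a maximal collection of disjoint $j$-sunflowers. Otherwise, take the empty collection. We claim that in the first case the collection covers at least half of $\T$.

Fix the selection outside $I_j$, fix a cell, and let $\mathcal F$ be the corresponding set of uncovered members of $\T$. Suppose that we have further fixed the blocks in fewer than $r$ colors of $I_j$. Among the remaining members of $\mathcal F$, take a maximal subset that is pairwise different on every free color. It has fewer than $s_j$ members, since there is no uncovered sunflower. Every remaining member agrees with one of them on some free color. We can therefore fix one more color and keep a fraction of at least $1/(|I_j|s_j)$ of the remaining members. After $r$ such steps, at most $n_j^{|I_j|-r}$ members remain. Hence the density of $\mathcal F$ among the selections on $I_j$ is at most
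\[
\big(|I_j|s_j/n_j\big)^r\le\big((k+1)2^{-T}\big)^r\le2^{-rT/2}\le1/(2\nu^2).
\]
Summing over the cells, the uncovered members have density at most $1/(2\nu)$ among the selections on $\I'$. This proves the claim.

If $\omega$ lies in a sunflower of the collection, let $A_j(\omega)$ be the union of $U_{I_j}(\omega')$ over its members $\omega'$, and let $c_j(\omega)=|P|$. Otherwise, let $A_j(\omega)=U_{I_j}(\omega)$ and $c_j(\omega)=0$. By the claim, $\mathbb E\,c_j\ge(|I_j|-r)/2$, which also holds trivially if $|I_j|<r$. We next show that
\begin{equation}\label{eq:onelevel}
\Phi_{A_j(\omega)}\big(\xi_{I_j}(\omega)+\eta\hat z_j\big)\ge2^{-T}c_j(\omega)/2.
\end{equation}
For an uncovered $\omega$, the left side is at least $(|I_j|-\frac12)2^{-j}\ge0$ by Lemma~\ref{lem:geom}(b). For a covered $\omega$, each member $\omega'$ of its sunflower has $\|\xi_P(\omega)-\xi_P(\omega')\|_j\le\eta$. Hence
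\[
\Phi_{U_P(\omega')}\big(\xi_P(\omega)+\eta\hat z_j\big)\ge\big(|P|-\tfrac12\big)2^{-j}\ge|P|2^{-j}/2.
\]
The $s_j$ sets $U_P(\omega')$ are disjoint, so these bounds add up by Lemma~\ref{lem:rules}(b). Adding the colors in $I_j\setminus P$ by Lemma~\ref{lem:rules}(a) gives \eqref{eq:onelevel}.

\emph{A common point.} Let $A(\omega)=\bigcup_jA_j(\omega)$. Fix $\omega^0\in\T$, and put
\[
\xi^*=\xi_{\I'}(\omega^0)+\eta\sum_j\hat z_j+\eta\hat z_T.
\]
The mass of $\xi^*$ is at most $|\I'|+T$. Add \eqref{eq:onelevel} over the levels using Lemma~\ref{lem:rules}(a), and then apply Lemma~\ref{lem:geom}(b) at level $T$. For every $\omega\in\T$, this gives
\[
\Phi_{A(\omega)}(\xi^*)\ge2^{-T}\Big(\sum_jc_j(\omega)-1\Big)\big/2.
\]
The $j$-sunflowers are disjoint and have $s_j$ members each. By \eqref{eq:spread}, a given block of level $j$ is therefore contained in $A(\omega)$ with probability at most $2s_j/n_j=2^{-T}/8$. So Lemma~\ref{lem:rules}(b) applies to the sets $A(\omega)$ with weights $8\cdot2^T/|\T|$, and
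\[
|\I'|+T\ge\Phi_K(\xi^*)\ge4\Big(\sum_j\mathbb E\,c_j-1\Big)\ge2(|\I'|-Tr)-4.
\]
Thus $|\I'|\le2Tr+T+4$, and $|\I|\le9\log_2\nu+3T+8$. The lemma now follows from \eqref{eq:colors}.
\end{proof}

To finish, let $T_0=\lceil2\log_2(k+1)\rceil$. By \eqref{eq:levels}, the levels below $T_0$ contribute $\mathcal O(k\log k)$ to $\sum_jV_j$. Apply Lemma~\ref{lem:block} to each $T=T_0,2T_0,4T_0,\dots$ below $T_1$. There are $\mathcal O(\log k)$ such values, and each contributes $\mathcal O(k\log k)$. The remaining levels are covered by \eqref{eq:tail}. Hence $\sum_{l\in K}f(l)=\mathcal O(k\log^2k)$. \qed

\section{Proof of Theorem~\ref{thm:circ}}\label{app:circ}

We use the following fact \cite{Roc69}. Every vector $v$ of a subspace is a sum of linearly independent circuits that \emph{conform} to it, meaning that each nonzero entry of these circuits has the sign of the corresponding entry of $v$.

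\begin{lemma}\label{lem:dec}
Let $V\subseteq\R^I$ be a subspace that contains $\one$. Let $\phi(w)=\sum_{i\in I}\phi_i(w_i)$, where each $\phi_i$ is convex on $[0,1]$ with $\phi_i(0)=0$, and suppose that $\phi\ge0$ on $V\cap[0,1]^I$. Let $I_l\subseteq I$, for $l\in K$, be sets such that the support of each nonnegative circuit of $V$ meets at most $r$ of them, where $r$ is an integer. Then there are vectors $w^l\in V\cap[0,1]^I$, equal to $1$ on $I_l$, with $\sum_{l\in K}\phi(w^l)\le r\phi(\one)$.
\end{lemma}
\begin{proof}
Write $\one=\sum_jv^j$ with nonnegative circuits $v^j$. Let $w^l$ be the sum of those $v^j$ whose support meets $I_l$. Then $w^l\in V\cap[0,1]^I$, and $w^l=1$ on $I_l$. If $v^j$ is used $r_j\le r$ times, then
\[
\sum_lw^l+\sum_j(r-r_j)v^j=r\one.
\]
Convexity gives $\phi(w)\le\sum_iw_i\phi_i(1)$ on $[0,1]^I$. Hence $\sum_l\phi(w^l)+\sum_j(r-r_j)\phi(v^j)\le r\phi(\one)$. The second sum is nonnegative.
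\end{proof}

\emph{Upper bound in (i).} Take optimal solutions $(x,y)$ for $S$ and $(x',y')$ for $S\setminus K$, with $x'_l=0$ for $l\in K$. Let $I$ index the scalar variables on which they differ, and let $\Delta_i\ne0$ be the change in variable $i$ from the first solution to the second. A vector $w\in\R^I$ moves variable $i$ by $w_i\Delta_i$, which changes its cost by some $\phi_i(w_i)$ when $w_i\in[0,1]$. Let $V$ consist of the vectors $w$ for which the resulting change in $(q,y)$ lies in $\W$. For $l\in K$, let $I_l$ index the variables of bidder $l$, so that $\Delta_i<0$ on $I_l$.

Every $w\in V\cap[0,1]^I$ gives a feasible solution of cost $J(S)+\phi(w)$. Therefore $\phi(w)\ge0$, and $\phi(w)\ge J(S\setminus l)-J(S)$ if $w=1$ on $I_l$. Also, $\phi(\one)=J(S\setminus K)-J(S)$.

Consider a nonnegative circuit of $V$. Suppose first that its support contains two supply variables of the same type. Shifting supply between these two is a vector of $V$, so they form the whole support. They move in opposite directions, so the support meets at most one $I_l$. Otherwise, the change in $(q,y)$ is a circuit $(g,h)$ of $\W$, and $g$ has a distinct negative entry for each $I_l$ that is met. Lemma~\ref{lem:dec} with $r=\kappa(\W)$ now gives \eqref{eq:alpha}.

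\emph{Lower bound in (i).} We may assume $\kappa(\W)\ge2$. Let $(g,h)$ be a circuit that attains it, and let $g^-=(-g)\vee0$. Take $\beta=(g^-,0)$, and let $d_i=0$ on $[-|h_i|,|h_i|]$. For each $\tau$ with $g_\tau\ne0$, let one bidder offer up to $|g_\tau|$ units of type $\tau$. Let $K$ consist of the bidders with $g_\tau<0$. The bidders outside $K$ have price $1$. Those in $K$ have price $0$, unless $K=L$, in which case they have price $-1$.

For a feasible $(q,y)$, the vector $(q,y)-\beta\in\W$ is supported within the support of $(g,h)$. The feasible points are therefore $\beta+s(g,h)$ with $s\in[0,1]$, and the cost increases strictly with $s$. Removing one member of $K$ forces $s=1$, and so does removing all of them. Hence $\alpha\ge|K|=\kappa(\W)$.

\emph{Part (ii).} Write a circuit $v$ of $\W$ as a sum of $s$ linearly independent circuits of $\W_0$ that conform to $v$. Their span meets $\W$ in dimension at least $s-k$. All vectors in this intersection are supported within the support of $v$, so they are multiples of $v$. Thus $s\le k+1$. Each negative entry of $v$ is a negative entry of one of the $s$ circuits, which gives the claim. \qed

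\section{Proof of Corollary~\ref{cor:dc}}\label{app:dc}

(i) Theorem~\ref{thm:circ}(i) gives $\alpha\le\kappa(\W_F)$. The market built in its proof is a DC power flow market with loads $g^-$ and limits $|h_i|$. To make the limits positive, add $\epsilon$ to each of them. By compactness, the values of $J$ converge to the original ones as $\epsilon\to0$. So the supremum is $\kappa(\W_F)$.

Let $\W_0$ consist of the pairs $(g,h)$ for which the net injection into each of the $\zeta(F)$ components equals its net outflow over $F$. These are flow conservation constraints on the contracted grid, so $\kappa(\W_0)=1$. We have $\W_F\subseteq\W_0$, and the dimensions are $t-1$ and $t+|F|-\zeta(F)$. Now apply Theorem~\ref{thm:circ}(ii).

(ii) If no line of $F$ lies on a loop, then $\zeta(F)=|F|+1$, and (i) applies. Conversely, suppose that the line $e\in F$ joins the nodes $a$ and $b$ and lies on a loop. Let $\theta$ be the phase angles produced by sending one unit from $a$ to $b$. Since the Laplacian of the grid is symmetric, the flow on $e$ under a balanced injection $g$ is a fixed nonzero multiple of $\theta^\top g$.

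The grid stays connected without $e$, and $\theta_a>\theta_b$. Some of the power therefore follows a path from $a$ to $b$ other than $e$, and the angles strictly decrease along this path. It has an intermediate node $c$, with $\theta_a>\theta_c>\theta_b$. Up to scaling, there is exactly one nonzero $g$ supported on $\{a,b,c\}$ with $\one^\top g=\theta^\top g=0$. Hence $(g,H_Fg)$ is a circuit. If we take $g_c>0$, then $g_a,g_b<0$, so $\kappa(\W_F)\ge2$.

(iii) Drop the limits on $F\setminus F'$. None of them is active in the $|L|+1$ dispatches, so by convexity these dispatches remain optimal. Thus $J(L)$ and all $u_l$ are unchanged, while $J(L\setminus K)$ can only decrease. Apply (i) to the relaxed market. \qed

\section{Proof of Theorem~\ref{thm:dim}}\label{app:dim}

Take optimal allocations $x$ for $S$ and $x'$ for $S\setminus K$, with $x'_l=0$ for $l\in K$. Put $\Delta_l=x'_l-x_l$, $\Delta=\sum_l\Delta_l$, and $q=\sum_lx_l$. With the index set $I=S\cup\{0\}$, define
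\begin{gather*}
\phi_l(s)=b_l(x_l+s\Delta_l)-b_l(x_l),\qquad\phi_0(s)=D(q+s\Delta)-D(q),\\
V=\Big\{w\in\R^I\ \Big|\ \sum_{l\in S}w_lH\Delta_l=w_0H\Delta\Big\}.
\end{gather*}
For $l\in K$, let $I_l=\{l\}$ if $x_l\ne0$, and $I_l=\emptyset$ otherwise. For $w\in V\cap[0,1]^I$, the allocation $(x_l+w_l\Delta_l)_{l\in S}$ has cost $J(S)+\phi(w)$. As in Appendix~\ref{app:circ}, Lemma~\ref{lem:dec} reduces \eqref{eq:alpha} to counting the sets $I_l$ that a nonnegative circuit can meet.

The subspace $V$ is defined by $m$ equations, so a circuit has at most $m+1$ nonzero entries. This gives $\alpha\le m+1$ for exchanges. If a nonnegative circuit $w$ met $m+1$ of the sets $I_l$, it would be supported on their union, and so $H\sum_{l\in K}w_lx_l=0$. When $X_l\subseteq\R^t_+$, the vector $\sum_{l\in K}w_lx_l$ is nonnegative and nonzero, which contradicts the assumption on $H$. Hence $\alpha\le m$. Taking $H$ to be the identity gives the bounds $t$ and $t+1$. \qed

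\begin{thebibliography}{KSWK19}

\bibitem[ALWZ21]{ALWZ21} R. Alweiss, S. Lovett, K. Wu, and J. Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics} 194, 2021.

\bibitem[AM02]{AM02} L. M. Ausubel and P. Milgrom. Ascending auctions with package bidding. \emph{Frontiers of Theoretical Economics} 1, 2002.

\bibitem[CC26]{CC26} G. Cs\'aji and D. Csercsik. Auction-based allocation of routes in capacity-constrained networks. arXiv:2610.20125, 2026.

\bibitem[ER60]{ER60} P. Erd\H{o}s and R. Rado. Intersection theorems for systems of sets. \emph{Journal of the London Mathematical Society} 35, 1960.

\bibitem[GLM+16]{GLM16} M. G\"o\"os, S. Lovett, R. Meka, T. Watson, and D. Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM Journal on Computing} 45, 2016.

\bibitem[Kar20]{Kar20} O. Karaca. \emph{On the theory and applications of mechanism design and coalitional games in electricity markets}. PhD thesis, ETH Z\"urich, 2020. arXiv:2012.05047.

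\bibitem[KK18]{KK18} O. Karaca and M. Kamgarpour. Exploiting weak supermodularity for coalition-proof mechanisms. \emph{IEEE Conference on Decision and Control}, 2018. arXiv:1803.11030.

\bibitem[KSWK19]{KSWK19} O. Karaca, P. G. Sessa, N. Walton, and M. Kamgarpour. Designing coalition-proof reverse auctions over continuous goods. \emph{IEEE Transactions on Automatic Control} 64, 2019.

\bibitem[Mat02]{Mat02} J. Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem[MS09]{MS09} P. Milgrom and B. Strulovici. Substitute goods, auctions, and equilibrium. \emph{Journal of Economic Theory} 144, 2009.

\bibitem[Roc69]{Roc69} R. T. Rockafellar. The elementary vectors of a subspace of $\R^N$. In \emph{Combinatorial Mathematics and its Applications}. University of North Carolina Press, 1969.

\bibitem[Roc70]{Roc70} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

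\bibitem[RY25]{RY25} M. Rostek and N. Yoder. Reallocative auctions and core selection. Manuscript, 2025.

\bibitem[Sch03]{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}
\end{document}
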